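\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}

\title[Wave systems with distinct speeds]{The critical curve for wave systems with derivative nonlinearities and distinct speeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two wave equations with different speeds, coupled by $|\psi_t|^p$ and $|\phi_t|^q$ with $1<p\le q$. We show that the critical curve for small data is $(n-1)p(pq-1)=2(p+1)$. In dimension three we treat all exponents, without symmetry, and find the order of the lifespan below and on the curve. In every dimension $n\ge4$ we obtain the curve, and the order of the lifespan below it, for radial data and $q<n/(n-2)$.
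\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
\square_1\phi:=\phi_{tt}-c_1^2\Delta\phi=|\psi_t|^p,& t>0,\ x\in\R^n,\\
\square_2\psi:=\psi_{tt}-c_2^2\Delta\psi=|\phi_t|^q,& t>0,\ x\in\R^n,\\
(\phi,\phi_t,\psi,\psi_t)_{t=0}=\ep(f_\phi,g_\phi,f_\psi,g_\psi),
\end{cases}
\end{equation}
with positive speeds $c_1\ne c_2$ and smooth real data supported in $\{|x|\le R\}$. The speeds are not ordered, so we may assume $1<p\le q$. Our aim is to locate the curve in the $(p,q)$-plane that separates global existence from blow-up for small $\ep$, and to determine the lifespan.

We begin with the history. For $\square\phi=|\phi_t|^p$, Glassey predicted the critical power $1+2/(n-1)$. Blow-up up to this power holds in every dimension by Zhou \cite{Z}. Global existence above it is due to Hidano--Tsutaya \cite{HT} and Tzvetkov \cite{Tz} for $n=2,3$. Hidano--Wang--Yokoyama \cite{HWY} proved it in higher dimensions for radial data and $p<n/(n-2)$.

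When $c_1=c_2$, the system is governed by the sign of
\[
\Gamma=\frac{q+1}{pq-1}-\frac{n-1}2 .
\]
Deng \cite{D} and Ikeda--Sobajima--Wakasa \cite{ISW} proved blow-up for $\Gamma\ge0$. Radial global existence for $\Gamma<0$ was obtained by Kubo--Kubota--Sunagawa \cite{KKS} for $n=3$. Dai--Liu--Wang \cite{DLW1} extended it to all $n\ge3$ and $q<n/(n-2)$, and proved sharp lifespan bounds.

For distinct speeds, Kubo--Kubota--Sunagawa \cite{KKS} gave a sufficient condition for radial global existence in dimension three. Very recently Dai--Liu--Wang \cite{DLW2} found the critical curve for radial solutions with $n=3$ and $1<p,q<2$. To our knowledge the curve was unknown for nonradial data, for $q\ge2$, and in every dimension $n\ge4$. We address these three cases.

We work in one of two settings.
\begin{itemize}
\item[(G)] $n=3$, $1<p\le q<\infty$, and the data are arbitrary. We fix $\frac32<\sigma<\min\{2,p+\frac12\}$.
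\item[(R)] $n\ge4$, $1<p\le q<n/(n-2)$, and data and solutions are radial. We set $\sigma=1$.
\end{itemize}
A solution on $[0,T)$ is a pair in $C([0,T);H^{\sigma+1})\cap C^1([0,T);H^\sigma)$. In (G) it is therefore of class $C^1$. Let $T_*$ be the maximal existence time, and put
\[
k:=\frac{n-1}2,\qquad \Theta:=\frac{p+1}{p(pq-1)}-k=\Gamma-\frac1p .
\]

\begin{theorem}\label{main}
Assume (G) or (R). There is $c>0$ such that, for all small $\ep>0$, problem \eqref{sys} has a unique solution and
\[
T_*\ge T_\ep(c):=
\begin{cases}
\infty,&\Theta<0,\\
\exp(c\ep^{-p(pq-1)}),&\Theta=0,\ p<q,\\
\exp(c\ep^{-p(p-1)}),&\Theta=0,\ p=q,\\
c\ep^{-1/\Theta},&\Theta>0.
\end{cases}
\]
\end{theorem}

\begin{theorem}\label{blow}
Assume (G) or (R). There is $C>0$ such that $T_*\le T_\ep(C)$ for all small $\ep>0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\Theta>0$ and $(f_\psi,g_\psi)\not\equiv0$;
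\item[(ii)] $\Theta=0$, $n=3$, $f_\phi=f_\psi=0$, and $g_\phi,g_\psi$ are both nonnegative and nonzero.
\end{itemize}
\end{theorem}

\begin{remark}
For $n=3$ the curve is $p^2q=2p+1$. It runs from $(1,3)$ to $p=q=(1+\sqrt5)/2$. For radial data and $q<2$, its determination belongs to \cite{DLW2}. Part (i) of Theorem \ref{blow} needs no sign condition. For $n\ge4$ we do not prove blow-up on the curve itself, and we do not remove the radial assumption.
\end{remark}

\begin{remark}
The quantity $\Theta$ has a simple interpretation. A free wave $\psi$ produces a source of total mass $\ep^pt^{n-kp}$ up to time $t$. Since the speeds differ, the response spreads over a ball of radius comparable to $t$, so that $\phi_t\approx\ep^pt^{-kp}$. This decays faster than the scale-invariant rate $t^{-(p+1)/(pq-1)}$ exactly when $\Theta<0$.
\end{remark}

Let us describe the main difficulty in (G). The exponent $p$ may be close to $1$. Then $|\psi_t|^p$ has barely more than $3/2$ derivatives, and all of them are needed for pointwise bounds. The source lives in a thin shell around the cone $|x|=c_2t$, and we must exploit the fact that $\phi$ crosses this shell, without losing any regularity. Radial rays cross it transversally. If $c_2<c_1$, however, nonradial rays can be tangent to it, and the corresponding trace estimate loses derivatives; compare Tataru \cite{Ta}.

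We overcome this by observing that $|x|^k\psi_t$ varies slowly along the generators of its own cone, because of the null flux. This property survives composition with the power function. The operator $\square_1$ is elliptic at frequencies that annihilate these generators. A parametrix therefore turns the singular source into a regular one with no loss.

Section \ref{prep} contains the notation and two inequalities of one-dimensional nature. The linear estimates are proved in Section \ref{lin}. Theorems \ref{main} and \ref{blow} are proved in Sections \ref{pf} and \ref{up}.

\section{Preparation}\label{prep}

\subsection{Notation}
We write $r=|x|$, $\omega=x/r$, $\pa=(\pa_t,\nabla)$ and $\bar c=\max\{c_1,c_2\}$. The rotation fields are denoted by $\Omega$, and always $\{i,j\}=\{1,2\}$. From now on $T,T',U,L\in\{1,2,4,\dots\}$ and $h,h'\in\{1,\frac12,\frac14,\dots\}$. Implicit constants do not depend on these parameters or on $\ep$. Put
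\[
z_i=\kappa(r-c_it),\qquad Y_i=\pa_t+c_i\pa_r,\qquad \cC_i=\{\tfrac14<t<4,\ |z_i|<8\}.
\]
Here $\kappa$ is so large that the two sets $\{t\ge\frac14,\ |z_i|\le16\}$ are disjoint and avoid the axis. In the coordinates $(t,z_i,\omega)$, the field $Y_i$ is $\pa_t$.

We study a function $f$ at times $t\approx T$ through $f_T(t,x)=f(Tt,Tx)$ on the slab $\{\frac12<t<2,\ r<R_0\}$, where $R_0$ is a large constant. For $T\ge2$ the slab is covered by the \emph{boxes of level $T$}. These are its parts
\[
\Sigma^0=\{|z_1|>1,\ |z_2|>1\},\qquad
\Sigma_i^h=\begin{cases}\{h/2<|z_i|<2h\},&1/T<h\le1,\\ \{|z_i|<2h\},&h=1/T,\end{cases}
\]
called the \emph{bulk} and the \emph{shells}. The only box of level $1$ is the bulk $\Sigma^0=\{0<t<2,\ r<R_0\}$.

In the coordinates $(t,z_i/h,\omega)$ a shell is one of two fixed domains. We let $\|f\|_s$ be the $H^s$ norm in these coordinates, and set
\[
[f]=\|Y_if\|_{L^2_{z_i/h,\omega}H^{\sigma-1}_t}.
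\]
Thus $\|f\|_0\approx h^{-1/2}\|f\|_{L^2(dt\,dx)}$, and the derivatives being counted are $Y_i$, $h\pa_r$ and $\Omega$. On the bulk, $\|f\|_s$ is the usual $H^s$ norm. We write $\|f\|_\infty$ for the supremum, and add the box as a subscript when needed.

In (G) put $\mu=0$. In (R) put $\mu=(n-2)(q-1)/4<\frac12$, and modify the bulk norms of a solution $v$ and of a source $F$ to
\[
\|v\|_\infty=\|r^{\frac{n-2}2}v\|_{L^\infty},\qquad
\|v\|_\sigma=\|r^{-\mu}\pa^{\le1}v\|_{L^2},\qquad
\|F\|_\sigma=\|r^{\mu}\pa^{\le1}F\|_{L^2}.
\]

Fix a smooth nonnegative partition of unity $\sum_T\chi_T(t)=1$ on $[0,\infty)$. Here $\chi_1$ is supported in $[0,2)$, and $\chi_T(t)=\chi(t/T)$ for $T\ge2$, with $\chi\in C_c^\infty(\frac12,2)$. At each level we split $\chi=\sum_\Sigma\chi_\Sigma$ into smooth radial cutoffs adapted to the boxes.

\subsection{One-dimensional inequalities}
The first lemma is of a known type \cite[Section 5.4]{RS}. We need a directional version, and prove it by the decomposition into intervals of monotonicity used in \cite{BMS}.

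\begin{lemma}\label{comp}
Let $a\ge p$ in (G), and $a\in\{p,q\}$ in (R). On every box, $\||v|^a\|_\sigma\lesssim\|v\|_\infty^{a-1}\|v\|_\sigma$. On every shell,
\[
\||v|^a\|_{\sigma-1}\lesssim\|v\|_\infty^{a-1}\|v\|_{\sigma-1},\qquad [\,|v|^a]\lesssim\|v\|_\infty^{a-1}[v].
\]
\end{lemma}

\begin{proof}
In (R) this is the chain rule. In (G) put $s=\sigma-1\in(\frac12,1)$. The estimate of order $s$ holds because $|\cdot|^a$ is locally Lipschitz. On a coordinate cube, the $H^\sigma$ norm is equivalent to the sum of the directional $H^\sigma$ norms. The other two estimates therefore follow from
\[
\|(|f|^a)'\|_{H^s(J)}\lesssim M^{a-1}\|f'\|_{H^s(J)},\qquad M=\sup_J|f|,
\]
for a fixed interval $J$.

Extend $f$ minus its mean to a compactly supported function. We may then work on $\R$, with $g=f'\in H^s$ continuous and compactly supported. Let $\Phi(y)=|y|^{a-1}\operatorname{sgn}y$, and let $|g|_I$ be the Gagliardo seminorm of order $s$ on $I$. It suffices to prove
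\[
\iint\frac{|\Phi(f(x))-\Phi(f(y))|^2\min\{|g(x)|,|g(y)|\}^2}{|x-y|^{1+2s}}\,dx\,dy\lesssim M^{2a-2}\sum_I|g|_I^2,
\]
where $I$ runs over the components of $\{g\ne0\}$. Pairs with $x\in I$ and $y\notin I$ are controlled by the fractional Hardy inequality $\int_Ig^2\operatorname{dist}(x,\pa I)^{-2s}\lesssim|g|_I^2$. It applies since $s>\frac12$ and $g=0$ on $\pa I$.

For $x,y\in I$, put $A=\max_I|g|$, so that $|x-y|\ge|f(x)-f(y)|/A$. Bound the squared minimum by $|g(x)g(y)|$, and take $f(x),f(y)$ as new variables. The contribution is at most
\[
A^{1+2s}|\Phi|_{f(I)}^2\lesssim A^{1+2s}M^{2a-2}|f(I)|^{1-2s}.
\]
If $\operatorname{dist}(0,f(I))\le|f(I)|$, the last step follows by scaling, since $s<a-\frac12$. Otherwise it follows from the mean value theorem.

Let $d$ be the distance from a maximum point of $|g|$ in $I$ to the nearest point where $|g|=A/2$. Then $|f(I)|\ge dA/2$, and $A\lesssim d^{s-1/2}|g|_I$ by Morrey's inequality. Hence $A^{1+2s}|f(I)|^{1-2s}\lesssim|g|_I^2$.
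\end{proof}

The second lemma limits the concentration of a wave near the cone of the other speed.

\begin{lemma}\label{glance}
For every function $w$, radial in case (R),
\[
\|\pa w\|_{L^2(\{1/2<t<2,\ |z_j|<2h\})}\lesssim h^{1/4}\big(\|w\|_{H^1(\cC_j)}+\|\square_iw\|_{L^2(\cC_j)}\big).
\]
\end{lemma}

\begin{proof}
We may assume that $c_i=1$ and that $w$ has compact support in $\cC_j$. If $c_j>1$, the level sets of $z_j$ are spacelike, and the energy inequality gives even $h^{1/2}$.

Let $c_j<1$. For radial functions the dimension affects only a first-order term, so we take $n=3$. Put $t=e^s\cosh\rho$, $r=e^s\sinh\rho$ and $W=rw$. Then
\[
W_{ss}-W_{\rho\rho}-\sinh^{-2}\!\rho\,\Delta_\omega W=e^{2s}r\,\square_iw .
\]
The set on the left of the lemma lies over an interval $J$ of $\rho$, with $|J|\lesssim h$. Take the Fourier transform in $s$ and expand in spherical harmonics. Each component $y$ is supported in a fixed compact interval of $(0,\infty)$ and satisfies
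\[
y''+Qy=g,\qquad Q=\tau^2-\ell(\ell+1)\sinh^{-2}\!\rho .
\]
With $\xi^2=1+\tau^2+\ell(\ell+1)$, we must show that
\[
\int_J\big(|y'|^2+\xi^2|y|^2\big)\,d\rho\lesssim|J|^{1/2}B^2,\qquad B=\|g\|_{L^2}+\|y'\|_{L^2}+\xi\|y\|_{L^2}.
\]

For bounded $\xi$ this is Sobolev embedding. For large $\xi$, the functions $Q/\xi^2$ are monotone, are bounded in $C^\infty$, and satisfy $|Q|+|Q'|\gtrsim\xi^2$. In particular $\int_I|Q|^{-1/2}\lesssim\xi^{-1}|I|^{1/2}$ for every subinterval $I$. The uniform Liouville--Green and Airy approximations \cite[Chapters 6 and 11]{O} give homogeneous solutions $y_\pm$ with Wronskian one and
\[
|y_\pm|\lesssim|Q|^{-1/4}e^{\pm P},\qquad P'=\sqrt{\max\{-Q,0\}}.
\]
The Green function $y_+(\min\{\rho,\rho'\})\,y_-(\max\{\rho,\rho'\})$ is thus $O(|Q(\rho)Q(\rho')|^{-1/4})$. Hence $|y|\lesssim\xi^{-1/2}|Q|^{-1/4}B$, which gives the bound for $\xi y$.

Finally, $(|y'|^2+Q|y|^2)'=Q'|y|^2+2\operatorname{Re}(g\bar y')$ has $L^1$ norm $O(B^2)$, and $|Q||y|^2\lesssim B^2$. So $|y'|\lesssim B$.
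\end{proof}

\subsection{Energy estimates and uniqueness}\label{uniq}
On $I=[t_0,t_0+\tau]$ we have
\begin{equation}\label{energy}
\sup_I\|\pa w\|_{L^2}+\tau^{\mu-\frac12}\|r^{-\mu}\pa w\|_{L^2(I\times\R^n)}
\lesssim\|\pa w(t_0)\|_{L^2}+\tau^{\frac12-\mu}\|r^\mu\square_iw\|_{L^2(I\times\R^n)}.
\end{equation}
For $\mu=0$ this is the energy inequality, and for $0<\mu<\frac12$ it is \cite[Lemma 3.2]{HWY}.

On compact time intervals, the time derivatives of a solution are bounded in (G), and are $O(r^{-(n-2)/2})$ in (R). The exterior energy inequality and Gronwall's lemma show that the solution vanishes for $r>R+\bar ct$. Consequently $|\psi_t|^{p-1}+|\phi_t|^{q-1}=O(r^{-2\mu})$. Applying \eqref{energy} to a difference of solutions, on short intervals, gives uniqueness.

\section{Linear estimates near two cones}\label{lin}

We first state the result of this section. Fix $\frac14<\beta<\frac12$, $0<\delta<\frac12$ and $\nu\in\R$. Put $\gamma=\frac12+\delta$ and $\Lambda_\theta(s)=\min\{s^\theta,s\}$. For a source $F$ supported in $\{r\le R+\bar ct\}$ and $T\ge2$, define
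\begin{align*}
\cN_i(F;T)=\|F_T\|_{\sigma,\Sigma^0}
&+\sup_h\big(h^\beta\|F_T\|_{\sigma,\Sigma_i^h}+h^\delta\|F_T\|_{\sigma-1,\Sigma_i^h}\big)\\
&+\sum_h\big(h\|F_T\|_{\sigma,\Sigma_j^h}+h^{1/2}[r^\nu F_T]_{\Sigma_j^h}\big).
\end{align*}
Also let $\cN_i(F;1)=\|F\|_{\sigma,\Sigma^0}+\|F(0)\|_{L^2}$.

\begin{theorem}\label{linear}
Let $w$ solve $\square_iw=\chi_{T'}F$ with zero data, and put $b=T'^{k+1}\cN_i(F;T')$ and $v=(w_t)_T$. Then $v$ vanishes on the boxes of level $T$ unless $T'\le2T$. On $\Sigma_i^h$, with $U=hT$,
\begin{equation}\label{own}
T^k\|v\|_\infty\lesssim b\,\Lambda_\beta(T'/U),\qquad
T^k\big(\|v\|_\sigma+h^{-1/2}[r^kv]\big)\lesssim b\,\Lambda_\gamma(T'/U).
\end{equation}
On $\Sigma_j^h$,
\begin{equation}\label{other}
T^k\big(\|v\|_\infty+\|v\|_{\sigma-1}\big)\lesssim b\,\frac{T'}T\log\frac2h,\qquad
T^k\|v\|_\sigma\lesssim b\,\frac{T'}T\,h^{-1/4}.
\end{equation}
On $\Sigma^0$, \eqref{other} holds with $h=1$. The free waves with the data in \eqref{sys} obey the same bounds, with $T'=1$ and $b=\ep$.
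\end{theorem}

For the proof we normalize $c_i=1$ and rescale by $T'$. The source is then $\chi F$, of size $\cN$, and $v=(w_t)_\lambda$ with $\lambda=T/T'\ge\frac12$. Put $d=h\lambda=U/T'$ for the box $\Sigma_i^h$, and $d=\lambda$ for the other boxes. In the next two subsections we assume $d\lesssim1$. Linear estimates are proved with $m=1,2$ in place of $\sigma$ and then interpolated. In (R) only $m=1$ is needed.

\subsection{Sources adapted to the cone of the operator}

\begin{lemma}\label{lemA}
Let $w$ be the forward solution of $\square_iw=G$, in one of the following cases:
\begin{itemize}
\item[(a)] $G$ is supported in a fixed bounded part of $\{\frac14\le t\le4\}$, $h'=1$, and $N=\|G\|_{H^\sigma}$, weighted by $r^\mu$ in (R);
\item[(b)] $G=\chi_\Sigma F$ with $\Sigma=\Sigma_i^{h'}$ of level $T'$, and $N=h'^{1/2}\|F\|_{\sigma,\Sigma}$.
\end{itemize}
Then on $\Sigma_i^h$,
\[
\lambda^k\|v\|_\infty\lesssim(d+h')^{-1/2}N,\qquad
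\lambda^k\|v\|_\sigma\lesssim d^{-1/2}N,\qquad
\lambda^k[r^kv]\lesssim\lambda^{-1/2}N+\|G_\lambda\|_{\sigma-1}.
\]
On $\Sigma_j^h$, and on $\Sigma^0$ with $h=1$, we have $\|v\|_\infty+\|v\|_{\sigma-1}+h^{1/4}\|v\|_\sigma\lesssim N$.
\end{lemma}

\begin{proof}
We use Klainerman's fields \cite{K} with scaled translations:
\[
Z=\{h'\pa,\ S,\ \Omega,\ \Omega_{0l}\},\qquad S=t\pa_t+r\pa_r,\qquad \Omega_{0l}=t\pa_l+x_l\pa_t .
\]
All but the translations are tangent to $\{r=t\}$. Hence $\|r^\mu Z^{\le m}G\|_{L^2}\lesssim N$, with $N$ taken at order $m$. Let $Y=Y_i$ and $\bar\pa=(Y,r^{-1}\Omega)$. By \eqref{energy} and the energy identity,
\begin{equation}\label{flux}
\sup_t\|\pa Z^{\le m}w\|_{L^2}+\|r^{-\mu}\pa Z^{\le m}w\|_{L^2(t\lesssim1)}
+\sup_z\|\bar\pa Z^{\le m}w\|_{L^2(\{r-t=z\})}\lesssim N .
\end{equation}

\emph{The shells $\Sigma_i^h$.} With summation over $l$,
\begin{equation}\label{fields}
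(t+r)Y=S+\omega_l\Omega_{0l},\qquad (t+r)(r-t)\pa_r=rS-t\omega_l\Omega_{0l}.
\end{equation}
On the innermost shell, $d=1/T'\le h'$. So on the dilated shell $\lambda\Sigma_i^h$, products of $\lambda Y$, $d\pa_r$ and $\Omega$ are bounded combinations of products of the $Z$. Its time slices have volume $\approx\lambda^{n-1}d$, which gives the bound for $\|v\|_\sigma$.

The same argument works at each fixed time. If $d<h'$, it also works on the wider set $\{|z_i|<2h'\}$, with $h'\pa_r$ in place of $d\pa_r$. Sobolev embedding on the rescaled slice gives the bound for $\|v\|_\infty$. Here we use $\sigma>\frac32$ in (G), and radial symmetry in (R).

For the seminorm, we write the equation as
\[
2r^{1-k}Y(r^kw_t)-rG=2kYw+rY^2w+r^{-1}\Delta_\omega w=:D .
\]
By \eqref{fields}, every function $f$ satisfies
\[
(t+r)Y^2f=YSf+\omega_lY\Omega_{0l}f-2Yf,\qquad rY(r^{-1}\Omega f)=Y\Omega f-r^{-1}\Omega f .
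\]
It follows that $|D|\lesssim|\bar\pa Z^{\le1}w|$ and $|\lambda YD|\lesssim|\bar\pa Z^{\le2}w|$ on the dilated shell. This shell is foliated by pieces of null cones of area $\approx\lambda^n$. The flux bound in \eqref{flux} thus controls the $L^2_{z_i/h,\omega}H_t^{m-1}$ norm of $D_\lambda$ by $\lambda^{-n/2}N$. We interpolate and then add the term $rG$, which is present only when $\lambda\approx1$.

\emph{The other boxes.} Here $\lambda\approx1$, and we are at distance $\gtrsim1$ from $\{r=t\}$, where $S,\Omega,\Omega_{0l}$ span all derivatives. The exception is $T=1$, but then $h'\approx1$ and the translations do so. Hence \eqref{flux} bounds $v$ in $H^m$, both in spacetime and at each time. This gives the bulk and pointwise estimates.

The trace theorem on the level sets of $z_j$ gives $\|v\|_{m-1,\Sigma_j^h}\lesssim N$. Lemma \ref{glance}, applied to $w_\lambda$ and $\pa^{\le m-1}v$, gives $\|v\|_{m,\Sigma_j^h}\lesssim h^{-1/4}N$.
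\end{proof}

\subsection{Sources near the other cone}

\begin{lemma}\label{lemB}
Let $\Sigma=\Sigma_j^{h'}$ be of level $T'$, and $N=h'\|F\|_{\sigma,\Sigma}+h'^{1/2}[r^\nu F]_\Sigma$. Then
\[
\chi_\Sigma F=\square_iw^\flat+G,\qquad \|G\|_{H^\sigma}\lesssim N,
\]
where $w^\flat$ and $G$ have compact support in $\cC_j$ and are radial in (R). The function $v=(w^\flat_t)_\lambda$ satisfies $\|v\|_\infty+\|v\|_\sigma\lesssim N\log(2/h)$ on $\Sigma_j^h$, and on $\Sigma^0$ with $h=1$.
\end{lemma}

\begin{proof}
Write $z=z_j$, $y=(t,\omega)$, $Y=Y_j$ and $H=\chi_\Sigma F$. Our $w^\flat$ will be linear in $F$. For the last assertion it suffices to prove
\begin{equation}\label{near}
\sup_z\|w_t^\flat(z,\cdot)\|_{H^m_y}+\|v\|_m\lesssim h'\log(2/h)\|F\|_{m,\Sigma},
\end{equation}
where $z$ ranges over the dilated box under consideration. Indeed, $y$ is three-dimensional in (G) and effectively one-dimensional in (R), so $H^\sigma_y\subset L^\infty$.

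\emph{Case $c_j>1$.} The level sets of $z$ are spacelike, and $z$ decreases to the future. The forward solution $w$ of $\square_iw=H$ vanishes for $z>2$. By the choice of $\kappa$, its part in $|z|\le8$ is supported in $\frac12\le t\le3$. The energy estimate with $-z$ as time variable, commuted with $Y$ and $\Omega$, gives
\[
\sup_{|z|\le8}\|\pa^{\le1}w(z,\cdot)\|_{H^m_y}\lesssim\|H\|_{L^1_zH^m_y}\lesssim h'\|F\|_{m,\Sigma}.
\]
The equation expresses $\pa_z^2w$ through $H$, $\pa w$ and $\pa_y\pa w$, and so controls the derivatives $h\pa_z$. The resulting terms containing $H$ are $O(h\|F\|_{m,\Sigma})$, and they occur only when $h\approx h'$.

Take $\zeta\in C_c^\infty(-8,8)$ equal to $1$ on $[-4,4]$, and set $w^\flat=\zeta(z)w$ and $G=-[\square_i,\zeta]w$. Then \eqref{near} holds. Since $H=0$ on the support of $G$, also $\|G\|_{H^m}\lesssim h'\|F\|_{m,\Sigma}$.

\emph{Case $c_j<1$.} Now $Y$ is timelike, so no nonzero null covector annihilates it. Therefore $\square_i^2+Y^4$ is elliptic on $\cC_j$. Let $E$ be a parametrix of order $-4$, with kernel supported close to the diagonal. After averaging, $E$ commutes with rotations. We have $(\square_i^2+Y^4)E=I+K$ with $K$ smoothing. Set
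\[
w^\flat=\square_iEH,\qquad G=Y^4EH-KH .
\]
Commuting $Y$ through $E$ gives $Y^4E=\sum_{l\le4}E_lY^l$, with $E_l$ of order $-4$. Thus
\[
\|G\|_{H^\sigma}\lesssim\sum_{l\le4}\|Y^lH\|_{H^{\sigma-4}} .
\]

Let $F_0(z,\omega)$ be the mean of $r^\nu F$ in $t$. Split $H=H_0+H_1$ with $H_0=\chi_\Sigma r^{-\nu}F_0$. This part is smooth in $t$, and $L^1_zL^2_y\subset H^{-1}$. Hence
\[
\|Y^lH_0\|_{H^{\sigma-4}}\lesssim\|Y^lH_0\|_{L^1_zL^2_y}\lesssim h'\|F\|_{0,\Sigma}.
\]
For the other part, the Fourier transform and Poincar\'e's inequality in $t$ give
\[
\|Y^lH_1\|_{H^{\sigma-4}}\lesssim\|H_1\|_{L^2_{z,\omega}H^\sigma_t}\lesssim h'^{1/2}[r^\nu F]_\Sigma .
\]
This proves the bound for $G$.

Finally, $w^\flat_t=AH$ with $A$ of order $-1$. The part of such an operator at dyadic frequency $\xi$ has a kernel bounded by $C\xi^n(1+\xi|z-z'|+\xi|y-y'|)^{-n-2}$. Schur's test in $y$ and summation in $\xi$ yield
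\[
\|AH(z,\cdot)\|_{L^2_y}\lesssim\int\log\frac{20}{|z-z'|}\,\|H(z',\cdot)\|_{L^2_y}\,dz'\lesssim h'\log(2/h)\|F\|_{0,\Sigma}.
\]
The last step is Cauchy--Schwarz. The commutators of $A$ with $Y$, $\Omega$, $z\pa_z$ and $T'^{-1}\pa_z$ are again of order $-1$, uniformly in $T'$. On each box involved, these fields are equivalent to the derivatives counted by the box norm. This proves \eqref{near}.
\end{proof}

\subsection{Proof of the linear estimates}

\begin{proof}[Proof of Theorem \ref{linear}]
Suppose first that $d\gg1$. Then $w$ vanishes on the exterior part of the dilated box. On the interior part it is the convolution of the source with a multiple of $(t^2-r^2)^{-k}$, the multiple being zero for odd $n$. Since $\|\chi F\|_{L^1}\lesssim\cN$, we have there
\[
|Z^\alpha w|\lesssim t^{-k}(t-r)^{-k}\cN\qquad\text{for all }\alpha .
\]
Recall that $|\pa f|\lesssim|t-r|^{-1}|Zf|$, and that $|\bar\pa f|\lesssim t^{-1}|Zf|$ near the cone. So all norms of $v$ are $O(\lambda^{-k}d^{-k-1}\cN)$. By the identity for $D$, the seminorm $[r^kv]$ on $\Sigma_i^h$ gains a further factor $h$. This is more than required.

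Now let $d\lesssim1$ and $T'\ge2$, and write $\chi F=\sum_\Sigma\chi_\Sigma F$. Apply Lemma \ref{lemB} to the shells $\Sigma_j^{h'}$. Their sizes $N$ have sum at most $\cN$. The terms $w^\flat$ satisfy \eqref{other}, and both $w^\flat$ and $G$ vanish on $\lambda\Sigma_i^h$.

Apply Lemma \ref{lemA}(a) to these errors $G$ and to the bulk piece. Apply Lemma \ref{lemA}(b) to the shells $\Sigma_i^{h'}$, for which $N\le h'^{1/2-\beta}\cN$. These sizes are summable, and
\[
\sum_{h'}h'^{1/2-\beta}(d+h')^{-1/2}\lesssim d^{-\beta}.
\]
Only boundedly many pieces meet a given $\lambda\Sigma_i^h$, and only when $\lambda\approx1$. So the terms $\|G_\lambda\|_{\sigma-1}$ add up to $O(d^{-\delta}\cN)$. This gives \eqref{own} and \eqref{other}.

For $T'=1$, and for the free waves, the proof of Lemma \ref{lemA}(a) applies starting from $t=0$. The initial energy of $Z^{\le m}w$ is controlled by the data and the trace theorem in (G), and by the data and $\|F(0)\|_{L^2}$ in (R).
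\end{proof}

\section{Proof of the main theorem}\label{pf}

\subsection{Iteration framework}
Let $L$ be the least dyadic number exceeding $T_\ep(c)$, or $L=\infty$ if $\Theta<0$. Starting from the free waves, define
\[
\square_1\phi^{(l+1)}=\sum_{T\le L}\chi_T|\psi_t^{(l)}|^p,\qquad
\square_2\psi^{(l+1)}=\sum_{T\le L}\chi_T|\phi_t^{(l)}|^q,
\]
with the data of \eqref{sys}. We use $\nu=kp$ for the first equation and $\nu=kq$ for the second. Each iterate is a sum of waves covered by Theorem \ref{linear}. Their sizes are
\[
b(T)=\ep\mathbf 1_{\{T=1\}}+e(T),
\]
where $e(T)=T^{k+1}\cN_i(F;T)$ for $T\le L$, with $F$ the relevant nonlinearity, and $e(T)=0$ for $T>L$.

\begin{lemma}\label{nonlin}
Let $u$ be an iterate of speed $c_j$, with sizes $b$. Let $F=|u_t|^a$ be the source that it produces, and let $e$ be the sizes of $F$. Then
\begin{align}
e(T)&\lesssim T^{-k(a-1)}\sum_{T'\le2T}T'b(T')^a&&\text{if }a\gamma<1,\label{nA}\\
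e(T)&\lesssim T^{1-k(a-1)}\Big(\sum_{T'\le2T}(T'/T)^\beta b(T')\Big)^a&&\text{if }(a-1)\beta+\gamma<1.\label{nB}
\end{align}
In (G), if $\sup b$ is small, then $a$ may be replaced in \eqref{nA} and \eqref{nB} by any $a'\in(1,a]$.
\end{lemma}

\begin{proof}
Put $B_\theta(U)=\sum_{T'\le2T}b(T')\Lambda_\theta(T'/U)$ and $v=(u_t)_T$. On $\Sigma_j^h$ we have $r^{ka}F_T=|r^kv|^a$. Lemma \ref{comp} and \eqref{own} give
\[
h\|F_T\|_\sigma+h^{1/2}[r^{ka}F_T]\lesssim hT^{-ka}B_\beta(hT)^{a-1}B_\gamma(hT).
\]
On the other boxes we use \eqref{other}. The weights $h^\beta$ and $h^\delta$ absorb the factor $h^{-1/4}$ and the logarithms. So these boxes contribute no more than the right side above at $h=1$. The same holds for $\|F(0)\|_{L^2}\lesssim\ep^a$ when $T=1$. Therefore
\[
e(T)\lesssim T^{-k(a-1)}\sum_{U\le T}UB_\beta(U)^{a-1}B_\gamma(U).
\]

If $a\gamma<1$, the kernel $s^{-1/a}\Lambda_\gamma(s)$ is summable over dyadic $s$. Since $B_\beta\le B_\gamma$, Young's inequality gives \eqref{nA}. For \eqref{nB}, use
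\[
B_\theta(U)\lesssim(T/U)^\theta\sum_{T'\le2T}(T'/T)^\beta b(T'),\qquad\theta\in\{\beta,\gamma\},
\]
and sum in $U$. Finally, in (G) Theorem \ref{linear} gives $\|v\|_\infty\lesssim\sup b$. If this is small, then $\|v\|_\infty^{a-1}\le\|v\|_\infty^{a'-1}$ in Lemma \ref{comp}.
\end{proof}

\subsection{Choice of the parameters}
Put $\beta_0=(p-1)(k+\Theta)=(p^2-1)/(p(pq-1))$. Direct computation gives
\begin{equation}\label{alg}
q\beta_0\le1,\qquad 1+p\big(1-k(q-1)-q\beta_0\big)=p(q-1)\Theta,
\end{equation}
and $q\beta_0=1$ only if $p=q$. We distinguish two cases.

\emph{Case A: $q<2$.} This includes (R). Take $\beta=\frac13$, and $\delta$ so small that $q\gamma<1$.

\emph{Case B: $n=3$, $p<2\le q$, and}
\begin{equation}\label{B}
(q-1)\max\{\tfrac14,\ p-1,\ \beta_0\}<\tfrac12 .
\end{equation}
Take $\beta$ slightly larger than this maximum. Then take $\delta$ so small that $p\gamma<1$ and $(q-1)\beta+\gamma<1$.

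These cases suffice. Let $n=3$ and $q\ge2$. If $\Theta\ge0$, then $p^2q\le2p+1$, so $q<3$ and $p^2<2$. Moreover $p-1\le\beta_0$ and $(q-1)\beta_0\le1-p^{-2}<\frac12$. Thus we are in Case B.

If $\Theta<0$, then $q>q_c:=(2p+1)/p^2$. We use the last part of Lemma \ref{nonlin} to pass to smaller exponents $p'\le q'$ for which $\Theta$ is still negative. If $q_c<2$, take $q'<2$ close to $2$ and $p'=\min\{p,q'\}$, which is Case A. If $q_c\ge2$, take $p'=p$ and $q'$ slightly above $q_c$. This is Case B, because \eqref{B} is an open condition. Below we drop the primes.

\subsection{Closure of the iteration}
We claim that every iterate satisfies
\begin{equation}\label{ind}
e_\phi(T)\le M\ep^pT^{-k(p-1)},\qquad \sum_TTe_\psi(T)^p\le\ep^p,
\end{equation}
for a suitable constant $M$. This is trivial for the free waves. Assume it at one step. Then all sizes are $O(\ep)$, and $\sum_TTb_\psi(T)^p\le(2\ep)^p$. So \eqref{nA} gives the first bound at the next step, and this fixes $M$.

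For the new $\psi$, Lemma \ref{nonlin} gives
\[
e_\psi(T)\lesssim
\begin{cases}
T^{-k(q-1)}\Big(\ep^q+\ep^{pq}\sum_{T'\le2T}T'^{\,1-kq(p-1)}\Big)&\text{in Case A},\\[3pt]
T^{1-k(q-1)}\big(\ep^qT^{-q\beta}+\ep^{pq}T^{-kq(p-1)}\big)&\text{in Case B}.
\end{cases}
\]
Put $a_0=1-kp(q-1)$ in Case A, and $a_0=1+p(1-k(q-1)-q\beta)$ in Case B. By \eqref{alg}, $a_0\le p(q-1)\Theta$, with strict inequality if $p<q$.

In Case B, and in Case A with $kq(p-1)<1$, we obtain
\begin{equation}\label{close}
\ep^{-p}\sum_TTe_\psi(T)^p\lesssim
\ep^{p(q-1)}\sum_{T\le L}T^{a_0}+\ep^{p(pq-1)}\sum_{T\le L}T^{p(pq-1)\Theta}.
\end{equation}
If $\Theta<0$, both series converge. If $\Theta=0$, then $p<q$, and the right side is $O(\ep^{p(q-1)}+\ep^{p(pq-1)}\log L)$. If $\Theta>0$, it is
\[
O\big((\ep L^\Theta)^{p(q-1)}+(\ep L^\Theta)^{p(pq-1)}\big).
\]

In Case A with $kq(p-1)\ge1$, \eqref{alg} shows that either $\Theta<0$, or $\Theta=0$ and $p=q$. The right side of \eqref{close} is then replaced by
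\[
\sum_{T\le L}T^{a_0}\big(\ep^{p(q-1)}+\ep^{p(pq-1)}\log^p(2T)\big).
\]
This converges if $\Theta<0$. Otherwise it is $O(x+x^{p+1})$ with $x=\ep^{p(p-1)}\log L$.

In every case, the left side of \eqref{close} is as small as we wish once $c$ and $\ep$ are small. This proves \eqref{ind}.

By \eqref{ind} and Theorem \ref{linear}, the iterates satisfy $|\psi_t|^{p-1}+|\phi_t|^{q-1}=O(r^{-2\mu})$ on bounded time intervals, uniformly in $l$. Applying \eqref{energy} to successive differences, on consecutive short intervals, shows that the iterates converge in the energy norm.

Each level has finitely many boxes. So on bounded time intervals the sources are uniformly bounded in $H^\sigma$, weighted by $r^\mu$ in (R), and the limiting sources belong to the same space. By \eqref{energy}, the limit lies in $C_tH^{\sigma+1}\cap C^1_tH^\sigma$. It solves \eqref{sys} for $t\le L$, and it is unique by Section \ref{uniq}. This proves Theorem \ref{main}. \qed

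\section{Upper bounds for the lifespan}\label{up}

\subsection{A bound for the means}
Put
\[
M_\phi(t)=\int\phi_t\,dx,\quad M_\psi(t)=\int\psi_t\,dx,\quad
\alpha_\phi=\frac{p+1}{pq-1}=p(k+\Theta),\quad \alpha_\psi=\frac{q+1}{pq-1}=k+\Theta+\frac1p .
\]
Then $M_\phi'=\|\psi_t\|_{L^p}^p$ and $M_\psi'=\|\phi_t\|_{L^q}^q$. The next lemma is a form of Kato's argument \cite{Ka}.

\begin{lemma}\label{kato}
Let $1\le t<T_*/2$. If $t^{\alpha_\phi-n}M_\phi(t)$ and $t^{\alpha_\psi-n}M_\psi(t)$ are both at least $-1$, then both are at most a constant $K$, independent of $t$ and $\ep$.
\end{lemma}

\begin{proof}
Put $x(s)=t^{\alpha_\phi-n}M_\phi(ts)$ and $y(s)=t^{\alpha_\psi-n}M_\psi(ts)$. H\"older's inequality on the support gives $x'\ge c_0|y|^p$ and $y'\ge c_0|x|^q$ on $[1,2]$. If one of $x(1),y(1)$ is large, then both $x(\frac32)$ and $y(\frac32)$ are large. From then on they dominate the solution $(A_1(2-s)^{-\alpha_\phi},A_2(2-s)^{-\alpha_\psi})$ of the corresponding equations. This is impossible, since $2t<T_*$.
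\end{proof}

\subsection{Below the critical curve}

\begin{proof}[Proof of Theorem \ref{blow}(i)]
Take $L\approx c\ep^{-1/\Theta}$ as in Section \ref{pf}, and suppose that $T_*>2AL$. We choose $c$ small, then $A$ large, and then let $\ep\to0$. Since $\alpha_\phi\le\alpha_\psi<n+\Theta$ and $M_\phi,M_\psi\ge-C\ep$, Lemma \ref{kato} applies at $t=AL$. In particular,
\begin{equation}\label{mass}
\int_0^{AL}\!\!\int|\phi_t|^q\,dx\,dt\le C_AL^{n-\alpha_\psi}.
\end{equation}
Split $\psi=\ep\psi^0+\psi^1+\psi^2$. Here $\psi^0$ is the free wave, $\psi^1$ has source $\sum_{T\le L/2}\chi_T|\phi_t|^q$, and $\psi^2$ has the remaining source. The latter is nonnegative and supported in $t\ge L/2$.

As $t\to\infty$, the function $r^k\psi^0_t$ converges locally uniformly in $(r-c_2t,\omega)$ to a multiple of the derivative of the Friedlander radiation field. That field is nonzero and tends to zero as $r-c_2t\to\pm\infty$; see \cite[Section 6.2]{H}. So the limit is positive somewhere. Hence there are a bounded interval $J$, a polynomial $\zeta=(1+\omega\cdot\omega_0)^N\ge0$ and $\eta>0$ such that
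\[
r^k\int\psi^0_t\,\zeta\,d\omega\ge3\eta\qquad\text{for } r-c_2t\in J \text{ and large } t.
\]

The source of $\psi^1$ lies in $t<L$, where our solution is the limit of the iterates. By \eqref{own} and $\beta<1/p$, on the same set,
\[
r^k|\psi^1_t|\lesssim\sup_l\sum_TT^\beta e_{\psi^{(l)}}(T)\lesssim\sup_l\Big(\sum_TTe_{\psi^{(l)}}(T)^p\Big)^{1/p}.
\]
By \eqref{close} we can fix $c$ so that $r^k\int|\psi^1_t|\,\zeta\,d\omega\le\eta\ep$ there.

For $\psi^2$, write $\zeta$ as a finite sum of spherical harmonics $\zeta_\ell$, and put $W_\ell=r^k\int\psi^2\zeta_\ell\,d\omega$. Then
\[
(\pa_t^2-c_2^2\pa_r^2)W_\ell=H_\ell-a_\ell r^{-2}W_\ell,\qquad \sum_\ell H_\ell\ge0,
\]
where the $a_\ell$ are constants and $H_\ell$ is the corresponding component of the source. The region $\{L/2\le t\le AL,\ r-c_2t\ge\inf J\}$ contains its backward characteristic triangles, and $r\gtrsim L$ in it. By \eqref{mass}, $H_\ell$ has $L^1$ norm at most $C_AL^{n-k-\alpha_\psi}$ there. D'Alembert's formula and Gronwall's lemma give the same bound for $|W_\ell|$. Differentiating the formula and discarding $\sum H_\ell$, we get
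\[
\sum_\ell\pa_tW_\ell\ge-C_AL^{k-\alpha_\psi}=-C_AL^{-\Theta-1/p}\ge-\eta\ep .
\]

Altogether, $r^k\int\psi_t\zeta\,d\omega\ge\eta\ep$ for $r-c_2t\in J$ and $L\le t\le AL$. So $M_\phi'\gtrsim\ep^pt^{n-1-kp}$ on this time interval, with a constant independent of $A$. Integration over $[AL/2,AL]$ yields
\[
K+1\gtrsim\ep^p(AL)^{p\Theta}\approx(cA)^{p\Theta},
\]
which is false for large $A$.
\end{proof}

\subsection{On the critical curve}
We gain a logarithm from Hardy's inequality, in the spirit of the maximal function argument of Yordanov--Zhang \cite{YZ}. The test function is chosen so that it also works for the slower wave, which is not supported in its own cone.

\begin{proof}[Proof of Theorem \ref{blow}(ii)]
Let bars denote spherical means, and put $\Psi=r\bar\psi$ and $H(s,\rho)=\rho\,\overline{|\phi_t|^q}(s,|\rho|)$. Thus $H$ is odd in $\rho$ and nonnegative for $\rho\ge0$. Put $u=c_2t-r$. We discard the nonnegative incoming terms in d'Alembert's formula and find, for $r>0$,
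\begin{equation}\label{dal}
\Psi_t\ge-\frac\ep2\,u\,\bar g_\psi(|u|)+\frac12\int_0^tH(s,c_2s-u)\,ds .
\end{equation}
For $u<0$ both terms are nonnegative. Hence $\int_{|u|\le c_2t/2}|\Psi_t|^p\,du\gtrsim\ep^p$ for large $t$.

Next let $2R\le V\le c_2t/2$, and integrate \eqref{dal} against $\eta(u)=(1-u^2/V^2)_+$. The data term is odd and drops out, so
\[
\int_{|u|\le V}|\Psi_t|\,du\ge\frac12\int_0^t\!\!\int_0^\infty H(s,\rho)\big(\eta(c_2s-\rho)-\eta(c_2s+\rho)\big)\,d\rho\,ds .
\]
The bracket is nonnegative. On the support of $H$ it equals $4c_2s\rho/V^2$ when $s\le\theta V$. Here $\theta>0$ is a small constant, which may decrease from line to line. Define $J_\psi(t)=\int_0^tsM_\psi'(s)\,ds$, and $J_\phi$ in the same way. We have shown that
\[
\frac1V\int_{|u|\le V}|\Psi_t|\,du\gtrsim V^{-3}J_\psi(\theta V).
\]

With $t_0$ a large constant, put
\[
X_\psi(t)=\ep^p+\int_{t_0}^t(s^{-3}J_\psi)^p\,ds,\qquad X_\phi(t)=\ep^q+\int_{t_0}^t(s^{-3}J_\phi)^q\,ds .
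\]
Jensen's inequality on spheres and Hardy's inequality in $V$ give, for $t\ge t_0/\theta$,
\[
M_\phi'(t)\gtrsim t^{2-p}\int_{|u|\le c_2t/2}|\Psi_t|^p\,du\gtrsim t^{2-p}X_\psi(\theta t).
\]
In the same way, $M_\psi'(t)\gtrsim t^{2-q}X_\phi(\theta t)$. Integrating over $[t/2,t]$, we obtain
\begin{equation}\label{delay}
X_\phi'(t)\gtrsim t^{q(1-p)}X_\psi(\theta t)^q,\qquad X_\psi'(t)\gtrsim t^{p(1-q)}X_\phi(\theta t)^p .
\end{equation}
We also obtain $M_\phi(t)\gtrsim t^{3-p}X_\psi(\theta t)$. Since $\alpha_\phi=p$, Lemma \ref{kato} shows that $X_\psi\lesssim1$ for $t<\theta T_*$. If $p=q$, the same holds for $X_\phi$.

If $p=q$, put $X=X_\phi+X_\psi$ and $a=p$, and recall that $p(p-1)=1$. If $p<q$, put $X=X_\psi$ and $a=pq$. In this case integrate the first inequality of \eqref{delay} over $[t/2,t]$, insert it into the second, and use $p^2q=2p+1$. In both cases
\[
tX'(t)\gtrsim X(\theta t)^a,\qquad \ep^p\le X(t)\lesssim1\qquad(t_0/\theta\le t<\theta T_*).
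\]
Once $X$ has reached a value $x$, it reaches $2x$ before $\log t$ increases by $\log(1/\theta)+Cx^{1-a}$. Summing over $x=2^l\ep^p\lesssim1$ gives $\log T_*\lesssim\ep^{-p(a-1)}$, which is the asserted bound.
\end{proof}

\end{document}
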